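\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newenvironment{stat}[1]{\medskip\noindent{\bf #1}\ \it}{\par\medskip}

\begin{document}

\title{The number of invariant multilinear differential operators on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(\lambda)$ be the dimension of the space of all $\Vect(\R)$-invariant $m$-linear differential operators on tensor densities of degrees $\lambda_1,\dots,\lambda_m$. We estimate $N(\lambda)$ from both sides for large $m$. For every $\lambda$ there are at least $(4/5)^m m!$ independent invariant operators of order greater than $m^2/7$. If no $\lambda_i$ equals $0$ or $1$, then $N(\lambda)\le(0.998)^m m!$. Thus the value $m!$, predicted by harmonic polynomials and attained for $1$-forms, is too large by an exponential factor. We locate the order at which this prediction breaks down: it is $m^2/\log m$. In dimension $n$ we obtain invariant operators of order at least $c\,m^{1+1/n}$ on tensor fields of arbitrary types.
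\end{abstract}

\section{Introduction}

Tensor densities $\phi(x)(dx)^\lambda$, $\lambda\in\C$, form a module $\F_\lambda$ over the Lie algebra $\Vect(\R)$, with the action $L_X\phi=X\phi'+\lambda X'\phi$. Differential operators from $\F_\lambda$ to $\F_\mu$ form a module $\mathcal D_{\lambda,\mu}$.

\head{1.1 Invariant operators.}
Gargoubi and Ovsienko \cite{GO} classified the modules of operators of bounded order in $\mathcal D_{\lambda,\lambda}$. (Their $\lambda$ is our $-\lambda$.) They expressed their third order intertwiner through symmetrized products of Lie derivatives. These products are equivariant maps from tensor powers of $\F_{-1}$ to $\mathcal D_{\lambda,\lambda}$.

One is led to ask for all equivariant differential maps from $\F_{\lambda_1}\otimes\dots\otimes\F_{\lambda_{m-1}}$ to $\mathcal D_{\lambda_m,\mu}$. These are the \emph{invariant $m$-linear operators}
\begin{equation}\label{op}
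\F_{\lambda_1}\otimes\dots\otimes\F_{\lambda_m}\to\F_\mu .
\end{equation}
The problem of describing them goes back to Kirillov \cite{Kir} and to Feigin and Fuchs \cite{FF2}. Complete lists exist for $m=2$ (Grozman \cite{Gro}), for $m=3$ (Bouarroudj \cite{Bou}) and for skew-symmetric operators \cite{FF2}. Operations on vector fields with values in vector fields are described in \cite{DMS}.

\head{1.2 The problem of counting.}
Fix $\lambda=(\lambda_1,\dots,\lambda_m)$, and let $N(\lambda)$ be the sum over $\mu$ of the dimensions of the spaces of invariant operators (\ref{op}). It is finite by a theorem of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. For large weights the invariance equations resemble those of the harmonic polynomials of the symmetric group (cf.\ \cite{FF1,HT}). This suggests $N=m!$, with as many operators of order $d$ as there are permutations with $d$ inversions.

Chen, Su, Wu and Xiao \cite{CSWX} recently proved that $N(\lambda)\le(m+1)!$ and that the order is at most $m^2-m+1$. By Dotsenko's work on the rational hit problem (see \cite[Example 3.7]{CSWX}),
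\begin{equation}\label{flat}
N(1,\dots,1)=m!,\qquad N(0,\dots,0)=m!\sum_{a=0}^m\frac1{a!}.
\end{equation}
Dotsenko also noticed a deviation from $m!$ in six variables. According to \cite[Sec.~1.1 and 1.6]{CSWX}, a general common weight gives $m!$ for $m\le5$, and gives $704$ instead of $720$ for $m=6$.

These results do not say whether the loss stays negligible as $m$ grows, or how many operators survive it. We show that it is exponential for \emph{all} weights other than $0$ and $1$, and that it is never worse than exponential.

\head{1.3 The method.}
The lower bounds come from an inequality of Golod--Shafarevich type \cite{GS}. The upper bound is the main part of the paper. It starts from the idea, used in \cite[Theorem 3.1]{CSWX}, of expanding the symbol of an operator at a nonzero covector. We send the components of this covector to infinity at different rates. The leading equations then have a triangular form, and the quotient by them is filtered by forests. One further relation survives for each pair of arguments, and it removes most of the contribution of every tree with two vertices.

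\section{Main results}

Let $h_d=h_d(\lambda)$ be the dimension of the space of invariant operators (\ref{op}) with $\mu=\sum\lambda_i+d$. These operators have order $d$, and there are no others (Lemma 3.1). Put
\[
H(q)=\sum_d h_dq^d,\qquad [n]=1+q+\dots+q^{n-1},\qquad [m]!=[1]\cdots[m]=\sum_dB_dq^d .
\]
Thus $N(\lambda)=H(1)$, and $B_d$ counts permutations of $m$ letters with $d$ inversions.

\head{2.1 The total number.}

\begin{stat}{Theorem 1.}
There is an absolute constant $m_0$ such that for $m\ge m_0$:

(i) for every $\lambda\in\C^m$,
\[
\sum_{d>m^2/7}h_d(\lambda)\ \ge\ (4/5)^m\,m!\,;
\]

(ii) if no $\lambda_i$ equals $0$ or $1$, then
\[
N(\lambda)\ \le\ (0.998)^m\,m!\,.
\]
\end{stat}

In view of (\ref{flat}), there are exactly two critical values of a common weight, $0$ and $1$. For every other value, including the case of vector fields, $N/m!$ decays exponentially. Together with the bound on the order in \cite{CSWX}, part (i) shows that the maximal order grows quadratically for every choice of weights.

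\head{2.2 Distribution by order.}

\begin{stat}{Theorem 2.}
(i) For every $\lambda$ and $0<q<1$,
\[
H(q)\ \ge\ [m]!\,\prod_{k>m}(1-q^k).
\]

(ii) If no $\lambda_i$ equals $0$ or $1$, $0<q\le1$ and $[m]\ge102$, then
\[
H(q)\ \le\ [m+1]!\,\exp\Big(-\frac{q^m[m]}{50000}\Big).
\]
\end{stat}

For $q^m\le1/2$ the product in (i) is at least $\exp(-4q^m[m])$, so the two exponents agree up to a constant factor. This leads to a sharp threshold.

\begin{stat}{Theorem 3.}
Fix $0<\varepsilon<1$ and let $m$ be sufficiently large.

(i) If $d\le(1-\varepsilon)m^2/\log m$, then $h_d\ge(1-m^{-\varepsilon/2})B_d$ for every $\lambda$. For generic $\lambda$ one also has $h_d\le B_d$.

(ii) If $(1+\varepsilon)m^2/\log m\le d\le m(m-1)/4$ and no $\lambda_i$ equals $0$ or $1$, then $h_d\le\exp(-m^{\varepsilon/4})B_d$.
\end{stat}

\head{2.3 Higher dimension.}

\begin{stat}{Theorem 4.}
For each $n$ there is $c>0$ with the following property. For all sufficiently large $m$ and all irreducible finite-dimensional $\mathfrak{gl}_n$-modules $V_1,\dots,V_m$, there is a nonzero $\Vect(\R^n)$-invariant $m$-linear operator of order at least $c\,m^{1+1/n}$, defined on tensor fields of types $V_1,\dots,V_m$ and taking values in tensor fields of some irreducible type.
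\end{stat}

\section{Action of $\Vect(\R)$ on a tensor product}

\head{3.1 Coinvariants.}
Identify the tensor product of the spaces of polynomial densities with $R=\C[z_1,\dots,z_m]$, graded by degree. The Lie algebra $L_1=t^2\C[t]\,d/dt$ has the basis $e_k=t^{k+1}d/dt$, $k\ge1$. It acts on $R$ by
\[
e_k=\sum_i\Big(z_i^{k+1}\frac{\partial}{\partial z_i}+(k+1)\lambda_iz_i^k\Big).
\]
The following description is standard (cf.\ \cite{Gro,DMS,CSWX}).

\begin{stat}{Lemma 3.1.}
A nonzero invariant operator (\ref{op}) has order $d=\mu-\sum\lambda_i$, and $h_d=\dim(R/L_1R)_d$.
\end{stat}

{\bf Proof.} An operator commutes with $d/dx$ and $x\,d/dx$ exactly when it has constant coefficients and is homogeneous of order $d=\mu-\sum\lambda_i$. Evaluation at the origin identifies such operators with linear functionals on $R_d$. The failure to commute with $L_X$ at a point depends only on a finite jet of $X$. By translation, it suffices to test it at the origin and for $X\in L_1$. For such $X$ every density $L_X\phi$ vanishes at the origin, so the condition is that the functional kills $L_1R$. This proves Lemma 3.1.

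\head{3.2 Explicit formula.}
As in \cite[Lemma 3.2]{CSWX}, we use vector fields with coefficients in $R$. For $\xi\in\C^m$ and $X\in t^2R[t]$, put
\begin{equation}\label{b}
b_\xi(X)=\sum_{i=1}^m\Big(\frac{\partial X}{\partial z_i}+\lambda_i\frac{\partial X}{\partial t}+\xi_iX\Big)\Big|_{t=z_i}.
\end{equation}
Let $W_\xi\subset R$ be the image of $b_\xi$. For $f\in R$ one has
\begin{equation}\label{conj}
b_\xi(t^{k+1}f)=e^{-\langle\xi,z\rangle}\,e_k\big(e^{\langle\xi,z\rangle}f\big).
\end{equation}
In particular $W_0=L_1R$. We shall often use the following rule:
\begin{equation}\label{rule}
\text{if }X=(t-z_i)Z,\text{ the $i$-th term of (\ref{b}) equals }(\lambda_i-1)Z|_{t=z_i}.
\end{equation}
This term does not involve $\xi_i$, and it vanishes if $(t-z_i)^2$ divides $X$.

\section{Existence of invariant operators}

\head{4.1 Proof of Theorem 2, part (i).}
Let $E$ be a graded complement to $L_1R$ in $R$. Induction on the degree gives $R=U(L_1)E$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L_1)$ has Hilbert series $\prod_{k\ge1}(1-q^k)^{-1}$. Hence, for $0<q<1$,
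\begin{equation}\label{GS}
H(q)\ \ge\ (1-q)^{-m}\prod_{k\ge1}(1-q^k)=[m]!\prod_{k>m}(1-q^k).
\end{equation}
This proves part (i) of Theorem 2.

\head{4.2 Operators of a given order.}

\begin{stat}{Lemma 4.1.}
For every $\lambda$ one has $h_d\ge B_d-\sum_{k>m}B_{d-k}$. For generic $\lambda$ one has $h_d\le B_d$.
\end{stat}

{\bf Proof.} Fix $d$. The function $h_d$ takes its minimum on a nonempty Zariski open subset of $\C^m$. Choose a point $\nu$ of this subset with positive real coordinates. Then $\lambda=n\nu$ lies in it for all large $n$. Consider the degree $d$ part
\[
C_2\xrightarrow{\ \partial_2\ }C_1\xrightarrow{\ \partial_1\ }C_0
\]
of the chain complex of $L_1$ with coefficients in $R$. After division by $n$, its differentials tend to those of the Koszul complex of the sequence $(k+1)p_k$, $k\ge1$, where $p_k=\sum\nu_iz_i^k$.

The polynomials $p_1,\dots,p_m$ have no common zero other than the origin. Indeed, group the equal nonzero coordinates of a common zero. The Vandermonde determinant shows that the $\nu_i$ in each group have sum zero, which is impossible. So $p_1,\dots,p_m$ form a regular sequence.

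The other $p_k$ lie in the ideal $(p_1,\dots,p_m)$, since the sequence $p_k$ satisfies the linear recurrence with characteristic polynomial $\prod(t-z_i)$. Therefore the Koszul homology groups $H_0$ and $H_1$ have dimensions $B_d$ and $\sum_{k>m}B_{d-k}$ in degree $d$.

For large $n$, the ranks of $\partial_1$ and $\partial_2$ are at least their limiting ranks. The first of these inequalities gives $h_d\le B_d$. The second, together with $\mathrm{rk}\,\partial_1\le\dim C_1-\mathrm{rk}\,\partial_2$, gives the lower bound. This proves Lemma 4.1.

\section{Triangular form of the invariance equations}

\head{5.1 The main idea.}
Let $\mm=(z_1,\dots,z_m)$. Call a subspace $V\subset R$ \emph{admissible} if
\[
h_0+\dots+h_D\le\dim R/(V+\mm^{D+1})\qquad\text{for all }D.
\]
We shall pass from $L_1R$ to a simpler admissible subspace by a sequence of limits.

\begin{stat}{Lemma 5.1.}
(i) Every $W_\xi$ is admissible.

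(ii) Let $V_1,V_2,\dots$ be admissible. Suppose that $V$ is spanned by polynomials each of which is a coefficientwise limit of a sequence $v_n\in V_n$. Then $V$ is admissible.

(iii) If $V$ is graded and admissible, then for $0<q\le1$ the value $H(q)$ does not exceed the value of the Hilbert series of $R/V$.
\end{stat}

{\bf Proof.} Multiplication by $e^{\langle\xi,z\rangle}$ is invertible on $R/\mm^{D+1}$. By (\ref{conj}) it takes the image of $W_\xi$ to that of $L_1R$, which gives (i). Part (ii) holds because linear independence in the finite-dimensional space $R/\mm^{D+1}$ is an open condition. Part (iii) follows by summation by parts, since $q^d$ is nonincreasing. This proves Lemma 5.1.

\head{5.2 Elimination of the first variables.}
Fix $0\le s\le m$, and put $k=m-s$ and $K=k+2$. Write $y=(z_1,\dots,z_k)$. For $1\le j\le s$ put
\[
x_j=z_{k+j},\qquad \kappa_j=\lambda_{k+j},\qquad \eta_j=\xi_{k+j}.
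\]
Let $S=\C[x_1,\dots,x_s]$, and let $b'_\eta$ be the map (\ref{b}) for these $s$ variables. Put $W'_\eta=b'_\eta(t^KS[t])$. Finally, let $\mathfrak r\subset R$ be the ideal generated by
\[
r_j=z_j^2\prod_{i<j}(z_j-z_i),\qquad 1\le j\le k .
\]

\begin{stat}{Lemma 5.2.}
The subspace $\mathfrak r+\C[y]\otimes W'_\eta$ is admissible for every $\eta$.
\end{stat}

{\bf Proof.} Keep $\eta$ fixed, take $\xi_j=n^{k+1-j}$ for $j\le k$, and let $n\to\infty$. For $f\in R$ and $j\le k$,
\[
\xi_j^{-1}\,b_\xi\Big(t^2f\prod_{i<j}(t-z_i)\Big)\longrightarrow r_jf .
\]
Put $P=\prod_{i\le k}(t-z_i)$. By (\ref{rule}), the polynomials $b_\xi(X)$ with $X\in t^2PR[t]$ do not depend on $n$. So these polynomials and $\mathfrak r$ span an admissible subspace.

The substitution $y\mapsto y/n$ preserves admissibility and preserves $\mathfrak r$. Take $X=f(y)\,t^2P\,Z(t,x)$ with $f$ homogeneous of degree $e$. By (\ref{rule}), the first $k$ terms of $b_\xi(X)$ contain only monomials of degree greater than $e$ in $y$. After the substitution and multiplication by $n^e$, the polynomial $b_\xi(X)$ therefore tends to $f(y)\,b'_\eta(t^KZ)$. Lemma 5.1 (ii) completes the proof of Lemma 5.2.

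\medskip
The polynomial $r_j$ is monic of degree $j+1$ in $z_j$ and involves only $z_1,\dots,z_j$. So $\C[y]/(r_1,\dots,r_k)$ has Hilbert series $[k+1]!$. The case $s=0$ gives a graded form of the bound of \cite{CSWX}:
\begin{equation}\label{cap}
H(q)\le[m+1]!\qquad\text{for every $\lambda$ and }0<q\le1.
\end{equation}

\head{5.3 The relation attached to a pair.}
Let $\mathfrak a\subset S$ be the ideal generated by
\[
\rho_j=x_j^K\prod_{i<j}(x_j-x_i),\qquad1\le j\le s.
\]
For a pair $i<j$ put
\[
Q(t)=\prod_{l\ne i,j}(t-x_l),\qquad A(t)=t^KQ(t)^2,\qquad\delta=x_j-x_i.
\]
Note that $A(t)$ involves neither $x_i$ nor $x_j$. For $g\in S$ define
\begin{equation}\label{w}
w_{ij}(g)=(\kappa_i-1)A(x_i)g+\kappa_jA(x_j)g
+\delta\Big(A(x_j)\frac{\partial g}{\partial x_j}+\kappa_jA'(x_j)g\Big).
\end{equation}
Let $V'$ be the sum of $\mathfrak a$ and the span of all $w_{ij}(g)$. It is a graded subspace of $S$. Denote the Hilbert series of $S/V'$ by $G(q)$.

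\begin{stat}{Proposition 5.3.}
If no $\kappa_j$ equals $1$, then $H(q)\le[K-1]!\,G(q)$ for $0<q\le1$.
\end{stat}

{\bf Proof.} Take $\eta_j=n^{s+1-j}$. We show that the elements spanning $V'$ are limits of elements of $W'_\eta$. First,
\[
\eta_j^{-1}\,b'_\eta\Big(t^Kg\prod_{i<j}(t-x_i)\Big)\longrightarrow\rho_jg .
\]
Next, fix $i<j$ and consider
\[
X_0=(t-x_i)(t-x_j)Ag,\qquad X_1=(t-x_i)Ag,\qquad X_2=(t-x_j)Ag .
\]
By (\ref{rule}), only the terms with indices $i$ and $j$ contribute to (\ref{b}). One obtains
\begin{align*}
b'_\eta(X_0)&=\delta\big((\kappa_j-1)A(x_j)-(\kappa_i-1)A(x_i)\big)g,\\
b'_\eta(X_1)&=\eta_j\,\delta A(x_j)g+w_{ij}(g),\\
b'_\eta(X_2)&=-\eta_i\,\delta A(x_i)g+\widetilde w,
\end{align*}
where $\widetilde w$ does not depend on $\eta$. The large terms cancel in the combination
\[
b'_\eta\Big(X_1-\frac{\eta_j}{\kappa_j-1}X_0+\frac{\eta_j(\kappa_i-1)}{\eta_i(\kappa_j-1)}X_2\Big)
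=w_{ij}(g)+\frac{\eta_j(\kappa_i-1)}{\eta_i(\kappa_j-1)}\,\widetilde w .
\]
Since $\eta_j/\eta_i\to0$, this tends to $w_{ij}(g)$.

By Lemmas 5.1 and 5.2, the graded subspace $\mathfrak r+\C[y]\otimes V'$ is admissible. The quotient of $R$ by it has Hilbert series $[k+1]!\,G(q)$. This proves Proposition 5.3.

\section{Counting by forests}

In this section $s\ge2$, $0<q\le1$, and no $\kappa_j$ equals $0$. Inequalities between Hilbert series refer to their values at $q$.

\head{6.1 The filtration.}
A \emph{forest} is a sequence $\pi=(\pi_1,\dots,\pi_s)$ of integers with $0\le\pi_j<j$. We draw an edge from $j$ to $\pi_j$ when $\pi_j>0$. The vertices with $\pi_j=0$ are the roots of the trees. Put
\[
c_{j,0}=1,\qquad c_{j,i}=x_j^K\prod_{l<i}(x_j-x_l)\quad(1\le i\le j),\qquad c_\pi=\prod_jc_{j,\pi_j}.
\]
In particular $c_{j,j}=\rho_j$. Order the forests lexicographically, with $\pi_1$ compared first. The ideals
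\[
I_\pi=\mathfrak a+\sum_{\sigma\ge\pi}c_\sigma S,\qquad I_\pi^+=\mathfrak a+\sum_{\sigma>\pi}c_\sigma S
\]
form a chain descending from $S$ to $\mathfrak a$.

For a given $\pi$, put $\ell_j=x_j^K$ if $j$ is a root, and $\ell_j=x_j-x_{\pi_j}$ otherwise. Then $\ell_jc_{j,\pi_j}=c_{j,\pi_j+1}$, so $\ell_jc_\pi\in I_\pi^+$. Thus $I_\pi/I_\pi^+$ is generated by $c_\pi$ over the algebra
\[
S_\pi=S/(\ell_1,\dots,\ell_s)=\C[v_T]/(v_T^K).
\]
This algebra has one variable $v_T$ for each tree $T$ of $\pi$, and $x_l$ maps to the variable of the tree containing $l$.

\begin{stat}{Lemma 6.1.}
Suppose that $\{i,j\}$, $i<j$, is a tree of $\pi$. Put $f_{ij}=x_jQ(x_j)^2$, with $Q$ as in Sec.~5.3. Then $f_{ij}\,c_\pi S\subset V'+I_\pi^+$.
\end{stat}

{\bf Proof.} Here $\pi_i=0$ and $\pi_j=i$. Put $c=c_\pi/c_{j,i}$. Since $c_{j,i}$ divides $x_j^KQ(x_j)$, we have
\begin{equation}\label{div}
c\,x_j^KQ(x_j)\in c_\pi S .
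\end{equation}
Substitute $g=x_jc\,h$, $h\in S$, into (\ref{w}).

The first term is divisible by $c\,x_i^K$. If $i=1$, it lies in $\mathfrak a$. If $i>1$, then $c\,x_i^K=c_\sigma$, where $\sigma_i=1$, $\sigma_j=0$, and $\sigma$ agrees with $\pi$ elsewhere. Since $i<j$, we have $\sigma>\pi$. In both cases the first term lies in $I_\pi^+$.

The variable $x_j$ enters $c$ only through factors $x_l-x_j$ with $l>j$, each occurring at most once. Hence $Q(x_j)\,\partial c/\partial x_j\in cS$. Also, $x_jA'(x_j)$ is divisible by $x_j^KQ(x_j)$. So the large bracket in (\ref{w}) is divisible by $c\,x_j^KQ(x_j)$, and by (\ref{div}) it lies in $c_\pi S$. As $\delta=\ell_j$, the third term lies in $I_\pi^+$.

Only the second term remains:
\[
w_{ij}(g)\equiv\kappa_j\,f_{ij}\,x_j^Kc\,h\pmod{I_\pi^+}.
\]
Since $\kappa_j\ne0$ and $x_j^Kc$ divides $c_\pi$, this proves Lemma 6.1.

\head{6.2 The effect of the trees with two vertices.}
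Let $T=\{i,j\}$ be a tree of $\pi$. In $S_\pi$, the element $f_{ij}$ is a product of at most $2s$ linear forms, each equal to $v_T$ or to $v_T-v_{T'}$ with $T'\ne T$.

\begin{stat}{Lemma 6.2.}
Let $n\le r$. For $1\le a\le n$, let $f_a$ be a product of at most $L$ linear forms, each equal to $v_a$ or to $v_a-v_b$ with $b\ne a$. Suppose that $\theta=\sqrt{L/[K]}\le1$. Then the Hilbert series of
\[
\C[v_1,\dots,v_r]/(v_1^K,\dots,v_r^K,f_1,\dots,f_n)
\]
is at most $[K]^r\theta^n$.
\end{stat}

{\bf Proof.} We use induction on $n$, the case $n=0$ being clear. The partial products of the factors of $f_1$ define a filtration with at most $L$ layers. Up to a nonnegative shift of degree, each layer is a quotient of the algebra obtained by setting $v_1=0$ or $v_1=v_b$.

After this substitution there are $r-1$ variables. Every $f_a$ with $a\ne1,b$ retains the required form, so at least $n-2$ of these relations remain. By induction the series is at most
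\[
L\,[K]^{r-1}\theta^{\max(n-2,0)}\le[K]^r\theta^n .
\]
This proves Lemma 6.2.

\head{6.3 Summation over forests.}
Put
\[
u=\frac s{[K]},\qquad p=\frac{q^K}{[K]},\qquad\gamma(u)=\sqrt{\frac u2}+\frac u{3(1-u)} .
\]

\begin{stat}{Proposition 6.3.}
If no $\kappa_j$ equals $0$ or $1$, and $u\le1/2$, then
\begin{equation}\label{main}
\log\frac{H(q)}{[m+1]!}\ \le\ s^2p\,\gamma(u)-\sum_{j=1}^{s-1}\log(1+p[j]).
\end{equation}
\end{stat}

{\bf Proof.} Filter $S/V'$ by the images of the $I_\pi$. Suppose that $\pi$ has $r$ trees, of which $n$ have two vertices. Then $\deg c_\pi\ge K(s-r)$. By Lemmas 6.1 and 6.2, with $\theta=\sqrt{2u}$, the corresponding layer has Hilbert series at most
\[
q^{K(s-r)}[K]^r\theta^n=[K]^s\,p^{s-r}\theta^n .
\]
The factor $p^{s-r}\theta^n$ is a product of weights of the trees. A single vertex has weight $1$, a tree with two vertices has weight $p\theta$, and a tree with $a\ge3$ vertices has weight $p^{a-1}$.

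A forest is determined by its trees with at least two vertices. There are $(a-1)!$ possible trees on a given set of $a$ vertices. Dropping the condition that the trees be disjoint, and using $1+x\le e^x$ and $sp\le u$, we get
\[
\frac{G(q)}{[K]^s}\le\exp\Big(\binom s2p\theta+\sum_{a\ge3}\binom sa(a-1)!\,p^{a-1}\Big)\le\exp\big(s^2p\,\gamma(u)\big).
\]
On the other hand, $K+s-1=m+1$ and $[K+j]=[K](1+p[j])$. Therefore
\[
[m+1]!=[K-1]!\,[K]^s\prod_{j=1}^{s-1}(1+p[j]).
\]
It remains to apply Proposition 5.3. This proves Proposition 6.3.

\section{Estimates of the number of operators}

\head{7.1 Proof of Theorem 2, part (ii).}
Take $s=\lfloor[m]/51\rfloor$. Then $s\ge2$, $s\ge[m]/77$ and $K\le m$. Moreover $[K]\ge[m]-s\ge50s$. So $u\le1/50$ and $\gamma(u)\le0.107$.

Since $(1-q)[K]\le1$, we have $q^s\ge1-u$. For $j<s$ this gives $[j]\ge(1-u)j$, while $p[j]\le u$. Hence
\[
\sum_{j=1}^{s-1}\log(1+p[j])\ge(1-u)^2p\binom s2\ge0.24\,s^2p .
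\]
The right hand side of (\ref{main}) is thus at most $-s^2p/8$. Finally,
\[
\frac{s^2p}8\ge\frac{q^m[m]}{8\cdot77^2}\ge\frac{q^m[m]}{50000}.
\]
This completes the proof of Theorem 2.

\head{7.2 Proof of Theorem 1, part (ii).}
Take $q=1$ and $s=\lfloor m/8\rfloor$ in (\ref{main}). Then $K=7m/8+O(1)$, $p=1/K$ and $u\to1/7$. The sum in (\ref{main}) is a Riemann sum, and the right hand side equals
\[
K\Big(\frac1{49}\Big(\frac1{\sqrt{14}}+\frac1{18}\Big)-\frac87\log\frac87+\frac17+o(1)\Big).
\]
The constant in brackets is $-0.00316\ldots$. So $N(\lambda)\le(m+1)!\,e^{-0.0027m}$ for large $m$. Since $\log0.998>-0.0021$, part (ii) follows.

\head{7.3 Proof of Theorem 1, part (i).}
Let $q=e^{-\tau/m}$ with $\tau>0$ fixed, and put $D=m^2/7$ and
\[
\psi(\tau)=1-\log\tau-\frac{\pi^2}{6\tau}+\frac\tau7 .
\]
We compare $\sum_k\log(1-q^k)$ with an integral, using
\[
\int_0^\tau\log(1-e^{-x})\,dx=\mathrm{Li}_2(e^{-\tau})-\frac{\pi^2}6 .
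\]
The inequalities (\ref{GS}) and (\ref{cap}) then give, uniformly in $\lambda$,
\[
e^{m\psi(\tau)}\ \le\ \frac{q^{-D}H(q)}{(m/e)^m}\ \le\
\exp\Big(m\psi(\tau)+m\frac{\mathrm{Li}_2(e^{-\tau})}\tau+O(\log m)\Big).
\]
Let $q_0$ and $q_1$ correspond to $\tau_0=8/3$ and $\tau_1=9/2$. One has $q_0^{d-D}\le q_1^{d-D}$ for $d\le D$, and $q_0^{d-D}\le1$ for $d>D$. Therefore
\[
\sum_{d>D}h_d\ \ge\ q_0^{-D}H(q_0)-q_1^{-D}H(q_1).
\]
The relevant numerical values are
\[
\psi(\tau_0)=-0.2167\ldots,\qquad
\psi(\tau_1)+\frac{\mathrm{Li}_2(e^{-\tau_1})}{\tau_1}=-0.2242\ldots,\qquad
\log\frac45=-0.2231\ldots
\]
For large $m$ the sum is thus at least $\frac12e^{-0.217m}(m/e)^m$. By Stirling's formula this exceeds $(4/5)^mm!$. This completes the proof of Theorem 1.

\head{7.4 Proof of Theorem 3.}
The sequence $B_d$, $0\le d\le\binom m2$, is symmetric. It is log-concave, being a convolution of positive log-concave sequences \cite{Sta}. So the ratios $q_d=B_{d-1}/B_d$ are nondecreasing, and $q_d\le1$ for $d\le m(m-1)/4$. At $q=q_d$, the term $B_dq^d$ is a largest term of $[m]!$.

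Fix $a>0$ and put $t=a\log m/m$. Let $B_ne^{-nt}$ be a largest term of $[m]!$ at $q=e^{-t}$. We claim that
\begin{equation}\label{mode}
n=(1+o(1))\,\frac{m^2}{a\log m}.
\end{equation}
For fixed $v>0$ we have $\sum_j\log(1-e^{-jvt})=O(1/t)=o(m)$. Hence the value $\Phi(v)$ of $[m]!$ at $q=e^{-vt}$ satisfies $\log\Phi(v)=-m\log(vt)+o(m)$. Now
\[
B_ne^{-nt}\ge m^{-2}\Phi(1),\qquad B_ne^{-nvt}\le\Phi(v),
\]
and so $nt(1-v)\le-m\log v+o(m)$. Letting $v$ tend to $1$ from both sides gives (\ref{mode}).

(i) The case $d=0$ is trivial, so let $d\ge1$. Take $a=1+\varepsilon/2$. By (\ref{mode}) we have $d\le n$, and hence $q_d\le e^{-t}$. Log-concavity gives $B_{d-k}\le B_dq_d^k$. Lemma 4.1 now yields
\[
\frac{h_d}{B_d}\ge1-\frac{e^{-mt}}{1-e^{-t}}\ge1-m^{-\varepsilon/2}.
\]
The upper bound for generic weights is contained in Lemma 4.1.

(ii) Take $a=(1+\varepsilon/2)^{-1}$. By (\ref{mode}) we have $d>n$, and hence $e^{-t}\le q_d\le1$. At $q=q_d$ it follows that $[m]\ge102$ and
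\[
q^m[m]\ge\frac{m^{1-a}}{2\log m},\qquad\text{where }1-a>\varepsilon/3 .
\]
At the same point, $[m+1]!\le(m+1)m^2B_dq^d$. Since $h_dq^d\le H(q)$, Theorem 2 (ii) gives
\[
\frac{h_d}{B_d}\le(m+1)m^2\exp\Big(-\frac{m^{1-a}}{10^5\log m}\Big)\le\exp(-m^{\varepsilon/4}).
\]
This proves Theorem 3.

\section{Tensor fields in dimension $n$}

\head{Proof of Theorem 4.}
Let $L_1(n)$ be the Lie algebra of polynomial vector fields on $\R^n$ with zero $1$-jet at the origin. Let
\[
M=\bigotimes_{i=1}^m\big(\C[x_1,\dots,x_n]\otimes V_i\big),\qquad v=\prod_i\dim V_i .
\]
As in Lemma 3.1, an irreducible $\mathfrak{gl}_n$-quotient $W$ of $(M/L_1(n)M)_d$ defines an invariant operator of order $d$ with values in tensor fields of type $W$ (see \cite[Sec.~2]{Gro}).

The component of degree $k$ of $L_1(n)$ has dimension $l_k=O(k^{n-1})$. For $q=e^{-t}$ with $0<t\le1$, this gives $\prod_k(1-q^k)^{l_k}\ge\exp(-Ct^{-n})$, where $C$ depends only on $n$. Take $t=m^{-1/n}$. The argument of Sec.~4.1 shows that
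\[
\dim M/L_1(n)M\ \ge\ v\,(1-q)^{-nm}\prod_k(1-q^k)^{l_k}\ \ge\ v\,e^{-Cm}m^m .
\]
Now let $D=\lfloor c\,m^{1+1/n}\rfloor$. For large $m$ we have $D\ge nm$, and the part of $M$ of degree at most $D$ has dimension
\[
v\binom{D+nm}{nm}\le v\Big(\frac{2ec}n\Big)^{nm}m^m .
\]
If $(2ec/n)^n<e^{-C}$, then $M/L_1(n)M$ must have a nonzero component of degree greater than $D$. This proves Theorem 4.

\section{Discussion and final remarks}

\head{9.1 The role of the critical weights.}
The two excluded values enter at different places. The cancellation in Proposition 5.3 requires $\kappa_j\ne1$. The relation that survives has the coefficient $\kappa_j$ in Lemma 6.1. By (\ref{flat}), neither restriction can be removed from Theorem 1 (ii).

\head{9.2 Mixed weights.}
Only the last $s$ weights are used in Proposition 6.3. Suppose that $m\ge102$ and that $n\ge2$ of the weights are different from $0$ and $1$. Place them last and take $s=\min(n,\lfloor m/51\rfloor)$. The computation of Sec.~7.1 at $q=1$ gives
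\[
N(\lambda)\le(m+1)!\,\exp\Big(-\frac{n^2}{50000\,m}\Big).
\]
So $N(\lambda)\ge m!$ forces all but $O(\sqrt{m\log m})$ of the weights to be $0$ or $1$.

\head{9.3 The exact constants.}
We have not determined the exact exponential rate of $N(\lambda)/m!$, nor the exact maximal order. The right hand side of (\ref{GS}) is the graded Euler characteristic of the homology of $L_1$ with coefficients in $R$. One may ask whether, for generic weights, $h_d$ equals its $d$-th coefficient up to the first change of sign and vanishes afterwards. A saddle point computation suggests that the maximal order would then be asymptotic to $3m^2/(2\pi^2)\approx0.152\,m^2$, and that the rate would be $3e/\pi^2\approx0.826$. These values are close to the lower bounds $1/7$ and $4/5$ of Theorem 1. We leave this question open.

\end{document}
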